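\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\xd}{x^\dagger}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{\bf GMRES for Ill-Posed Equations: Adaptive Regularization Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider GMRES for a linear ill-posed equation in a Hilbert space whose operator need not be self-adjoint, normal, or compact. We prove that GMRES stopped by the discrepancy principle is a regularization method whenever the origin is not an interior point of the numerical range. It satisfies an oracle inequality and attains the optimal rate under H\"older source conditions of every order, without knowing that order. The rates persist under arbitrary small perturbations of the operator, and we bound the number of iterations. The hypothesis is sharp in the scale of fractional integrals: GMRES regularizes the Abel equation of order $\alpha$ if and only if $\alpha\leq 1$. We apply the results to reconstruction with an unmatched backprojector and to functional instrumental regression.
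\end{abstract}

\section{Introduction}

Inverse problems with a nonsymmetric forward operator arise in imaging, heat conduction, and econometrics. This paper is concerned with the equation
\begin{equation}\label{eq:model}
	Ax=y_0,
\end{equation}
where $A$ is a bounded operator on a Hilbert space and $y_0$, and possibly $A$, are observed with errors. The range of $A$ is typically not closed, so the solution does not depend continuously on the data and must be regularized.

The literature offers two established routes. One passes to the normal equation $A^*Ax=A^*y_0$ and applies, for example, conjugate gradients with early stopping; see \cite{nemirovskii}, \cite{hanke}, and \cite{ehn}. This requires the adjoint, which may be costly or available only approximately. The other works with $A$ directly through a linear scheme, such as Lavrentiev's method; see \cite{plato}. This requires a resolvent bound and the choice of a linear filter.

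We study a third route, the GMRES method of \cite{saad}. It minimizes the residual over a Krylov subspace, needs one application of $A$ per step, and never uses $A^*$. GMRES is a standard solver for nonsymmetric systems, and stopping it early is a common way to treat ill-posed ones. Experiments show that this works well for some operators and fails for others; see \cite{jensen}, \cite{gazzola}, and \cite{hhm}.

The theory is far less complete than for conjugate gradients. \cite{clr} proved that GMRES with the discrepancy principle is a regularization method under the assumption that the exact problem is solved in finitely many steps. This assumption excludes the typical infinite-dimensional problem, and their theorem gives no rate. Later work analyzes singular preconditioners \citep{elden} and the approximation properties of the Arnoldi decomposition \citep{novati}. To our knowledge, three questions have remained open for nonnormal operators: (1) does a natural condition on $A$ alone make GMRES a regularization method; (2) does the discrepancy principle then give the optimal rate; and (3) does this survive errors in the operator? We answer all three affirmatively.

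Our results are as follows. First, suppose that the numerical range of $A$ lies in a closed half-plane whose boundary passes through the origin. We show that the error of early stopped GMRES is at most a constant times the best bias-plus-noise bound of iterated Lavrentiev regularization of any fixed order. This gives convergence for every solvable equation and the optimal rate $\delta^{\mu/(\mu+1)}$ for every smoothness order $\mu>0$, where $\delta$ is the noise level. Any constant $\tau>1$ may be used in the stopping rule. Second, we obtain the same rates when GMRES is run with a perturbed operator which has no structure of its own. Third, we bound the number of iterations in terms of the numerical range or the singular values of $A$.

Finally, we show that the half-plane cannot be traded for the resolvent bound that suffices for Lavrentiev's method. The fractional integral of order $\alpha$ satisfies our hypothesis for $\alpha\leq1$ and the resolvent bound for $\alpha<2$. We prove that early stopped GMRES fails for every $\alpha>1$.

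Our starting point is the analysis of functional partial least squares by \cite{bct}, which builds on \cite{nemirovskii}, \cite{hanke}, and \cite{blanchard}. They treat the Krylov iterate as a regularized solution with a data-dependent parameter, namely the slope of the residual polynomial at zero. They bound the residual and the error through this parameter, using only the observed operator, and then let the stopping rule control the parameter. We follow this plan. Its tools, however, are spectral projections and the real zeros of orthogonal polynomials, and neither exists for a nonnormal operator. The recent analyses of \cite{hucker} and \cite{kindermann} likewise rest on the self-adjoint normal equation. We replace the slope by a Hilbert--Schmidt norm and replace orthogonality on the real line by a determinant identity for shifted systems. Three further ideas come from elsewhere. \cite{frommer} showed that, for matrices with positive definite Hermitian part, a positive shift does not increase the GMRES residual, and our Lemma~\ref{lem:shift} quantifies the gain. Products of singular values were used to bound GMRES residuals by \cite{moret}. The passage from a stable subspace to an error bound is the argument behind regularization by projection; see \cite{natterer}.

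Section~\ref{sec:method} describes the model and the method. Section~\ref{sec:adaptive} contains the error bounds and the iteration counts, and Section~\ref{sec:sharp} the negative result. Section~\ref{sec:appl} gives two applications and Section~\ref{sec:conc} concludes. The proofs are in the Supplementary Material.

\section{Ill-Posed Equation and GMRES}\label{sec:method}

\subsection{Nonsymmetric Linear Equations}

Let $(\HH,\langle\cdot,\cdot\rangle)$ be a complex Hilbert space. Real problems are covered by complexification, which does not change the iterates. Let $A:\HH\to\HH$ be bounded and let $\xd$ solve equation~(\ref{eq:model}). We observe a vector $y$ in place of $y_0$ and a bounded operator $\hat A$ in place of $A$. The classical setting is $\hat A=A$.

The numerical range of $A$ is the convex set $W(A)=\{\langle Ax,x\rangle:\|x\|=1\}$. The operator is called accretive if $\RE\langle Ax,x\rangle\geq0$ for all $x$. In that case
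\begin{equation*}
	S_a=a(a+A)^{-1},\qquad a>0,
\end{equation*}
is a contraction. The vector $S_a^\ell\xd$ is the bias of the $\ell$ times iterated Lavrentiev method with parameter $a$, and the noise contribution of that method is at most $\ell\delta/a$. We will use the benchmark
\begin{equation*}
	\Delta_\ell(\delta)=\inf_{a>0}\left\{\|S_a^\ell\xd\|+\frac{\delta}{a}\right\},
\end{equation*}
in which the parameter is chosen with the knowledge of $\xd$.

\subsection{GMRES Iterates}

Put $\K_0=\{0\}$ and $\K_m=\mathrm{span}\{y,\hat Ay,\dots,\hat A^{m-1}y\}$. The $m$-th GMRES iterate and its residual are
\begin{equation*}
	x_m\in\argmin_{x\in\K_m}\|y-\hat Ax\|,\qquad r_m=y-\hat Ax_m.
\end{equation*}
Equivalently, $r_m=Q_m(\hat A)y$, where the residual polynomial $Q_m$ minimizes $\|Q(\hat A)y\|$ among polynomials of degree at most $m$ with $Q(0)=1$. Hence $\|r_m\|$ is nonincreasing and
\begin{equation}\label{eq:minimal}
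	|G(0)|\,\|r_m\|\leq\|G(\hat A)y\|\qquad\text{for every polynomial $G$ of degree at most $m$.}
\end{equation}
For self-adjoint $\hat A$ the method is MINRES. For a sample covariance operator it is the partial least squares estimator of \cite{bct}.

Let $n_*=\sup_m\dim\K_m\leq\infty$. For $1\leq m\leq n_*$, let $s_1\geq\dots\geq s_m\geq0$ be the singular values of the restriction $\hat A:\K_m\to\HH$, and put
\begin{equation*}
	\nu_m=\Big(\sum_{j=1}^m s_j^{-2}\Big)^{1/2}\in(0,\infty],\qquad \nu_0=0.
\end{equation*}
The $s_j$ are the singular values of the $(m+1)\times m$ Hessenberg matrix computed by the algorithm, so $\nu_m$ is observable. It will play the role that $|Q_m'(0)|$ plays in the self-adjoint theory. If $\nu_m<\infty$, then $x_m$ is unique.

\section{Adaptive Regularization}\label{sec:adaptive}

We first bound the error of an arbitrary iterate in terms of $\nu_m$. We then show that the discrepancy principle selects $\nu_m$ correctly, allow for errors in the operator, and count the iterations.

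\subsection{Optimal Convergence Rates}

We work with the following assumptions.

\begin{assumption}\label{as:data}
	$\|y-\hat A\xd\|\leq\delta$ and $\|\hat A-A\|\leq h$ for some $\delta>0$ and $h\geq0$.
\end{assumption}
When $h=0$, this is the usual deterministic noise model. If $\|y-y_0\|\leq\delta_1$ and $\|\xd\|\leq\rho$, one can take $\delta=\delta_1+h\rho$.

\begin{assumption}\label{as:accretive}
	The operator $A$ is accretive.
\end{assumption}
The iterates do not change when $\hat A$ and $y$ are multiplied by the same $e^{i\theta}$. By the convexity of $W(A)$, Assumption~\ref{as:accretive} therefore covers every operator for which the origin is not an interior point of $W(A)$. Examples are all self-adjoint operators, definite or not, the Volterra integration operator, and $I-T$ for any contraction $T$. The classical residual bound of \cite{ees} needs a positive distance between $W(A)$ and the origin, which forces the problem to be well-posed. Here that distance may be zero.

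\begin{assumption}\label{as:source}
	$\xd=A^\mu w$ with $\|w\|\leq R$ for some $\mu,R>0$.
\end{assumption}
This is the standard source condition for methods that avoid the adjoint; see \cite{plato}. Fractional powers of accretive operators are treated in \cite{haase}.

\begin{theorem}\label{thm:rate}
	Let Assumptions~\ref{as:data}, \ref{as:accretive}, and \ref{as:source} hold with $h=0$. For every $1\leq m\leq n_*$ with $\nu_m<\infty$,
	\begin{equation*}
		\|r_{m-1}\|\leq C\left(\delta+R\nu_m^{-(\mu+1)}\right)\qquad\text{and}\qquad\|x_m-\xd\|\leq C\left(\nu_m\delta+R\nu_m^{-\mu}\right),
	\end{equation*}
	where $C$ depends only on $\mu$.
\end{theorem}
The two terms of the error balance at $\nu_m\sim(R/\delta)^{1/(\mu+1)}$, which gives the rate $R^{1/(\mu+1)}\delta^{\mu/(\mu+1)}$. No method has a better rate on the class defined by our assumptions. Indeed, if $Av=\lambda v$ with $\lambda>0$ and $\|v\|=1$, then both solutions $\pm R\lambda^\mu v$ are compatible with $y=0$ at the noise level $\delta=R\lambda^{\mu+1}$.

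\begin{remark}
	The first inequality bounds the residual at step $m-1$ through the parameter at step $m$. Thus $\nu_m$ cannot become large unless the previous iterate already fits the data. In the self-adjoint theory, this control of the last step requires a separate argument.
\end{remark}

\subsection{Adaptive GMRES}

The optimal value of $\nu_m$ depends on $\mu$ and $R$. The following rule uses neither.

\begin{assumption}\label{as:stop}
	For a fixed $\tau>1$, the iteration is stopped at $\hat m=\min\{m\geq0:\|r_m\|\leq\tau\delta\}$.
\end{assumption}

Our main result is an oracle inequality for this rule. It needs no source condition.

\begin{theorem}\label{thm:oracle}
	Let Assumptions~\ref{as:data}, \ref{as:accretive}, and \ref{as:stop} hold with $h=0$. Then $\hat m<\infty$, the iterate $x_{\hat m}$ is unique, and for every integer $\ell\geq1$,
	\begin{equation*}
		\|x_{\hat m}-\xd\|\leq C\Delta_\ell(\delta),
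	\end{equation*}
	where $C$ depends only on $\ell$ and $\tau$. More generally, every $x\in\K_{\hat m}$ satisfies
	\begin{equation}\label{eq:subspace}
		\|x-\xd\|\leq C\left(1+\frac{\|y-Ax\|}{\delta}\right)\Delta_\ell(\delta).
	\end{equation}
\end{theorem}

The order $\ell$ appears only in the bound, not in the algorithm, so GMRES does not saturate.

\begin{corollary}\label{cor:rate}
	In the setting of Theorem~\ref{thm:oracle}:
	\begin{itemize}
		\item[(i)] If $\xd$ is the solution of minimal norm, then $\|x_{\hat m}-\xd\|\to0$ as $\delta\to0$, uniformly over the admissible data $y$.
		\item[(ii)] Under Assumption~\ref{as:source}, for every $\delta>0$,
		\begin{equation*}
			\|x_{\hat m}-\xd\|\leq CR^{\frac{1}{\mu+1}}\delta^{\frac{\mu}{\mu+1}},
		\end{equation*}
		where $C$ depends only on $\mu$ and $\tau$.
	\end{itemize}
\end{corollary}

\begin{remark}
	For a self-adjoint indefinite $A$, we can apply the corollary to $iA$. It shows that MINRES is order optimal when $\xd$ is in the range of $|A|^\mu$. \citet[Chapter 6]{hanke} proved such a result for the modified method MR-II, whose Krylov subspace starts from $Ay$.
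\end{remark}

\begin{remark}
	By inequality~(\ref{eq:subspace}), every element of $\K_{\hat m}$ with a residual of order $\delta$ attains the same rate. This covers hybrid methods that add a Tikhonov penalty on $\K_{\hat m}$ and tune it by the discrepancy principle.
\end{remark}

\begin{remark}
	Suppose that $A$ is accretive only for another inner product, with $\|x\|\leq\|x\|_*\leq\kappa\|x\|$. An example is an accretive operator multiplied by a positive definite, boundedly invertible preconditioner. Then Theorem~\ref{thm:oracle} holds for $\tau>\kappa$, with $C$ also depending on $\kappa$. Indeed, GMRES in the norm $\|\cdot\|_*$, with noise level $\kappa\delta$ and constant $\tau/\kappa$, stops no earlier than $\hat m$. It remains to apply (\ref{eq:subspace}) in that norm to $x_{\hat m}$.
\end{remark}

\subsection{Inexact Operators}

When $A$ is not invertible, arbitrarily small perturbations can move the origin inside the numerical range. The next result imposes no structure on $\hat A$.

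\begin{theorem}\label{thm:inexact}
	Let Assumptions~\ref{as:data}, \ref{as:accretive}, and \ref{as:stop} hold with $h\leq M\delta$ for a fixed $M>0$.
	\begin{itemize}
		\item[(i)] If $\xd$ is the solution of minimal norm, then $\hat m<\infty$ for all small $\delta$, and $\|x_{\hat m}-\xd\|\to0$ as $\delta\to0$, uniformly over the admissible $y$ and $\hat A$.
		\item[(ii)] Under Assumption~\ref{as:source}, $\hat m<\infty$ and the bound in Corollary~\ref{cor:rate} (ii) holds for all $\delta\leq\delta_0$, where $\delta_0>0$ depends only on $\mu,\tau,M,R$, and $\|A\|$.
	\end{itemize}
\end{theorem}
For $\delta=\delta_1+h\rho$, the condition $h\leq M\delta$ holds automatically with $M=1/\rho$.

\subsection{Number of Iterations}

We next bound $\hat m$. For compact $A$, we write $\sigma_1\geq\sigma_2\geq\dots$ for its singular values.

\begin{theorem}\label{thm:count}
	Let Assumptions~\ref{as:data}, \ref{as:accretive}, \ref{as:source}, and \ref{as:stop} hold with $h=0$, and let $\delta\to0$.
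	\begin{itemize}
		\item[(i)] If $W(A)\subset\{0\}\cup\{z:|\arg z|\leq\phi\}$ for some $\phi\in[0,\pi/2]$, then
		\begin{equation*}
			\hat m=O\left(\delta^{-\frac{\pi}{2(\pi-\phi)(\mu+1)}}\right).
		\end{equation*}
		\item[(ii)] If $\sigma_j=O(j^{-\kappa})$ for some $\kappa>0$, then $\hat m=O\big(\delta^{-\frac{2}{(2\kappa+1)(\mu+1)}}\big)$.
		\item[(iii)] If $\sigma_j=O(q^j)$ for some $q\in(0,1)$, then $\hat m=O(\log(1/\delta))$.
	\end{itemize}
\end{theorem}
Part (i) with $\phi=\pi/2$ applies to every accretive operator. With $\phi=0$ it gives the familiar count $\delta^{-1/(2(\mu+1))}$ for semidefinite problems. We do not claim that the exponent in part (ii) is sharp.

\section{A Sharp Threshold}\label{sec:sharp}

The benchmark $\Delta_\ell$ makes sense as soon as $\sup_{a>0}\|S_a\|<\infty$, and this bound is enough for Lavrentiev's method. One may ask whether it is also enough for GMRES. Consider the Abel operator on $L_2(0,1)$,
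\begin{equation*}
	(J^\alpha x)(t)=\frac{1}{\Gamma(\alpha)}\int_0^t(t-u)^{\alpha-1}x(u)\,\mathrm{d}u,\qquad\alpha>0.
\end{equation*}
It is injective and is the $\alpha$-th power of the integration operator $J$. Since $2\RE\langle Jx,x\rangle=|\int_0^1x|^2$, the operator $J$ is accretive. Consequently, $J^\alpha$ is accretive for $\alpha\leq1$ and satisfies $\sup_{a>0}\|S_a\|<\infty$ for $\alpha<2$; see \citet[Chapters 3, 7, and 8]{haase}.

\begin{theorem}\label{thm:sharp}
	Let $\hat A=A=J^\alpha$ with $\alpha>1$, and let $\tau>1$. There exist $\xd$ satisfying Assumption~\ref{as:source} for some $\mu,R>0$, noise levels $\delta_N\to0$, and data $y_N$ with $\|y_N-A\xd\|=\delta_N$, such that the GMRES iterates for $y_N$ satisfy
	\begin{equation*}
		\inf\left\{\|x_m-\xd\|:\ \|r_m\|\leq\tau\delta_N\right\}\to\infty\qquad\text{as }N\to\infty.
	\end{equation*}
\end{theorem}

Together with Corollary~\ref{cor:rate}, this shows that \emph{GMRES with the discrepancy principle is a regularization method for $J^\alpha$ if and only if $\alpha\leq1$}, and that it is then order optimal.

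The proof compares two scales. After $N$ steps, the Krylov subspace resolves the data near $t=0$ down to the width $N^{-2/\alpha}$, but resolves noise near $t=1$ down to the width $N^{-2}$. For $\alpha>1$, the method therefore fits this noise before the residual becomes small.

\section{Applications}\label{sec:appl}

\subsection{Unmatched Backprojectors}

In tomography, the forward projector $T$ is often paired with a backprojector $B$ that only approximates $T^*$. The AB-GMRES method of \cite{hhm} applies GMRES to $TBu=y$ and returns $Bu_{\hat m}$. The operator $TB$ is nonnormal in general and may have eigenvalues in the left half-plane.

\begin{corollary}\label{cor:ab}
	Let $T\ne0$ be a bounded operator between Hilbert spaces and let $\xd=T^*u^\dagger$, where $u^\dagger=(TT^*)^\mu w$, $\mu>0$, and $\|u^\dagger\|\leq\rho$ for some $\rho>0$. Suppose that $\|y-T\xd\|\leq\delta_1$ and $\|B-T^*\|\leq h_1$. If AB-GMRES is stopped as in Assumption~\ref{as:stop} with $\delta=\delta_1+h_1\rho\|T\|$, then
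	\begin{equation*}
		\|Bu_{\hat m}-\xd\|=O\left(\delta^{\frac{2\mu+1}{2\mu+2}}\right)\qquad\text{as }\delta\to0.
	\end{equation*}
\end{corollary}
This is the rate that conjugate gradients with the exact adjoint attain under the same source condition at the noise level $\delta$.

\subsection{Functional Instrumental Regression}

Let $Y=\langle\beta,X\rangle+\varepsilon$ with $\E[\varepsilon Z]=0$, where the regressor $X$ and the instrument $Z$ take values in the same separable real Hilbert space; see \cite{florens}. The slope solves $A\beta=\E[YZ]$ with $Av=\E[\langle X,v\rangle Z]$. Assumption~\ref{as:accretive} says that $\E[\langle X,v\rangle\langle Z,v\rangle]\geq0$ for every $v$. Given an i.i.d.\ sample of size $n$, let $\hat A$ and $y$ be the sample analogues of $A$ and $\E[YZ]$.

\begin{corollary}\label{cor:iv}
	Let Assumptions~\ref{as:accretive} and \ref{as:source} hold with $\xd=\beta$. Suppose that $\E\|X\|^2\|Z\|^2<\infty$ and $\E\|\varepsilon Z\|^2\leq V$ for some $V>0$. Let $\gamma\in(0,1)$ and stop GMRES as in Assumption~\ref{as:stop} with $\delta=\sqrt{2V/(\gamma n)}$. If $\gamma n$ is large enough, then with probability at least $1-\gamma$,
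	\begin{equation*}
		\|x_{\hat m}-\beta\|^2=O\left((\gamma n)^{-\frac{\mu}{\mu+1}}\right).
	\end{equation*}
\end{corollary}
The case $Z=X$ is the adaptive estimation rate of \cite{bct}.

\section{Conclusions}\label{sec:conc}

Early stopped GMRES is an adaptive, order optimal regularization method whenever the origin is not interior to the numerical range, and it tolerates unstructured errors in the operator. The reason is that the operator stays stably invertible on the Krylov subspace until the residual reaches the noise level. Fractional integration shows that a resolvent bound does not give the same protection. Our analysis concerns exact arithmetic and GMRES without restarts. Restarted methods, and a description of all operators for which GMRES regularizes, are left for future work.

\newpage
\begin{center}
	{\LARGE\bf SUPPLEMENTARY MATERIAL}
\end{center}

\setcounter{section}{0}
\setcounter{equation}{0}
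\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand\thelemma{S.\arabic{lemma}}
\renewcommand\theproposition{S.\arabic{proposition}}
\renewcommand\thesection{S.\arabic{section}}

\section{Notation and Preliminary Results}

Assumptions~\ref{as:data} and \ref{as:accretive} are in force throughout this section.

\paragraph{Notation:} Fix an integer $\ell\geq1$ and put $k=\ell+1$. In this section, $u\lesssim v$ means that $u\leq Cv$ with $C$ depending only on $\ell$. We write $\hat S_a=a(a+\hat A)^{-1}$ and
\begin{equation*}
	b(a)=\|S_a^\ell\xd\|+\frac{h}{a}\|S_a\xd\|.
\end{equation*}

We begin with standard resolvent estimates.

\begin{lemma}\label{lem:resolvent}
	Let $a>0$.
	\begin{itemize}
		\item[(i)] If $a\geq4h$, then $\|(a+\hat A)x\|^2\geq\frac{a^2}{2}\|x\|^2+\|\hat Ax\|^2$ for all $x$. Moreover, $a+\hat A$ is invertible, $\|\hat S_a\|\leq(1-h/a)^{-1}\leq4/3$, and $\|\hat A(a+\hat A)^{-1}\|\leq1$.
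		\item[(ii)] $\|S_a\|\leq1$, $\|S_aA\|\leq a$, and $a\mapsto\|S_ax\|$ is nondecreasing for every $x$.
		\item[(iii)] If $x$ is orthogonal to the null space of $A$, then $S_ax\to0$ as $a\to0$.
		\item[(iv)] $\|S_a^\ell A^\mu\|\leq a^\mu$ for $0<\mu\leq\ell$.
	\end{itemize}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:resolvent}}]
	(i) We have $\RE\langle\hat Ax,x\rangle\geq-h\|x\|^2$. Expanding the square and using $a^2-2ah\geq a^2/2$ gives the first inequality, and hence the last one. Invertibility and the bound on $\hat S_a$ follow from $\RE\langle(a+\hat A)x,x\rangle\geq(a-h)\|x\|^2$ and the Lax--Milgram lemma.

	(ii) The two bounds are part (i) for the pair $\hat A=A$, $h=0$. For $a\leq a'$ and $v=S_aS_{a'}x$, we have $S_ax=(1+A/a')v$ and $S_{a'}x=(1+A/a)v$. By accretivity, $\|(1+tA)v\|$ is nondecreasing in $t\geq0$.

	(iii) If $Av=0$, then $\langle(A+A^*)v,v\rangle=0$. Since $A+A^*\geq0$, it follows that $A^*v=0$. The converse holds by symmetry. Hence $x$ lies in the closure of the range of $A$, and the claim follows from (ii).

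	(iv) By von Neumann's inequality for accretive operators \citep[Chapter 7]{haase}, the norm is at most the supremum of $a^\ell|\lambda|^\mu|a+\lambda|^{-\ell}$ over $\RE\lambda\geq0$. On this half-plane, $|a+\lambda|\geq\max\{a,|\lambda|\}$.
\end{proof}

The next lemma is the central step. It shows that a shift reduces the residual by a factor governed by $\nu_m$.

\begin{lemma}\label{lem:shift}
	Let $1\leq m\leq n_*$, $a>0$, and $a\geq4h$. Put $\epsilon=(1+a^2\nu_m^2/2)^{-1/2}$, with $\epsilon=0$ if $\nu_m=\infty$. There is a polynomial $P$ of degree at most $m$ such that
	\begin{equation*}
		P(-a)=1,\qquad|P(0)|\leq\epsilon,\qquad\|P(\hat A)y\|\leq\epsilon\|r_m\|.
	\end{equation*}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:shift}}]
	For $t\geq0$, let $d(t)$ be the distance from $y$ to $(t+\hat A)\K_m$, and let $D(t)$ be the product of the $m$ singular values of $t+\hat A:\K_m\to\HH$. Note that $d(0)=\|r_m\|$. Write $\mathrm{vol}$ for the square root of the Gram determinant of a family of vectors. The family
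	\begin{equation*}
		y,\ (t+\hat A)y,\ (t+\hat A)\hat Ay,\ \dots,\ (t+\hat A)\hat A^{m-1}y
	\end{equation*}
	is obtained from $y,\hat Ay,\dots,\hat A^my$ by a triangular transformation with unit diagonal, so the two have the same volume. Computing this volume as height times base,
	\begin{equation*}
		\mathrm{vol}(y,\dots,\hat A^my)=d(t)\,D(t)\,\mathrm{vol}(y,\dots,\hat A^{m-1}y).
	\end{equation*}
	The last factor is positive because $m\leq n_*$. Therefore,
	\begin{equation}\label{eq:det}
		d(a)D(a)=d(0)D(0).
	\end{equation}
	By Lemma~\ref{lem:resolvent} (i) and the monotonicity of the determinant on positive semidefinite matrices, $D(a)^2\geq\prod_{j}(s_j^2+a^2/2)>0$. If all $s_j>0$, then
	\begin{equation*}
		\frac{D(a)^2}{D(0)^2}\geq\prod_{j=1}^m\left(1+\frac{a^2}{2s_j^2}\right)\geq1+\frac{a^2\nu_m^2}{2},
	\end{equation*}
	and otherwise $D(0)=0$. In both cases $D(0)/D(a)\leq\epsilon$, so that $d(a)\leq\epsilon\|r_m\|$ by equation~(\ref{eq:det}).

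	Let $q(\hat A)y$, with $\deg q\leq m-1$, attain the distance $d(a)$, and put $P(\lambda)=1-(a+\lambda)q(\lambda)$. Then $P(-a)=1$ and $\|P(\hat A)y\|\leq\epsilon\|r_m\|$. If $r_m\ne0$, inequality~(\ref{eq:minimal}) gives $|P(0)|\leq\epsilon$.

	If $r_m=0$, then $y\in\hat A\K_m$, so $\K_{m+1}=\hat A\K_m$ has dimension at most $m$. Thus $\K_m$ is invariant under $\hat A$ and has the cyclic vector $y$. Since $P(\hat A)y=0$, the polynomial $P$ is a scalar multiple of the characteristic polynomial of $\hat A$ on $\K_m$. Hence $|P(0)|=|P(0)/P(-a)|=D(0)/D(a)\leq\epsilon$.
\end{proof}

To exploit smoothness of higher order, we combine $k$ shifts. For $a>0$ with $a\geq4kh$, put
\begin{equation*}
	a_i=\frac{ia}{k},\qquad c_i=(-1)^{i-1}\binom{k}{i},\qquad\hat F_a=\hat S_{a_1}\cdots\hat S_{a_k}.
\end{equation*}
Each $a_i$ lies between $4h$ and $a$. The partial fraction expansion of $\prod_i a_i/(a_i+\lambda)$ gives
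\begin{equation}\label{eq:partial}
	\hat F_a=\sum_{i=1}^kc_i\hat S_{a_i},\qquad\sum_{i=1}^kc_i=1,\qquad\sum_{i=1}^k|c_i|\leq2^k.
\end{equation}

The following lemma bounds the previous residual by a linear filter of the data.

\begin{lemma}\label{lem:residual}
	Let $\Lambda=2^{k+3}k$. For $1\leq m\leq n_*$ and $a>0$ with $a\geq4kh$,
	\begin{equation*}
		\left(1-\frac{\Lambda}{a\nu_m}\right)\|r_{m-1}\|\leq\|\hat F_ay\|.
	\end{equation*}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:residual}}]
	Let $P_i$ be the polynomial of Lemma~\ref{lem:shift} for the shift $a_i$. Since $a_i\geq a/k$, its bounds hold with $\epsilon$ replaced by $\bar\epsilon=2k/(a\nu_m)$. Because $P_i(-a_i)=1$, the function
	\begin{equation*}
		G(\lambda)=\sum_{i=1}^kc_i\,a_i\,\frac{1-P_i(\lambda)}{a_i+\lambda}
	\end{equation*}
	is a polynomial of degree at most $m-1$. By equation~(\ref{eq:partial}),
	\begin{equation*}
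		G(0)=1-\sum_ic_iP_i(0)\qquad\text{and}\qquad G(\hat A)y=\hat F_ay-\sum_ic_i\hat S_{a_i}P_i(\hat A)y.
	\end{equation*}
	Applying inequality~(\ref{eq:minimal}) at step $m-1$, we get
	\begin{equation*}
		(1-2^k\bar\epsilon)\|r_{m-1}\|\leq\|\hat F_ay\|+\tfrac43\,2^k\bar\epsilon\,\|r_m\|.
	\end{equation*}
	The result follows from $\|r_m\|\leq\|r_{m-1}\|$ and $\frac73\,2^k\bar\epsilon\leq\Lambda/(a\nu_m)$.
\end{proof}

We now bound the filter itself. This is the only place where the smoothness of $\xd$ enters.

\begin{lemma}\label{lem:filter}
	There is $C_\ell$, depending only on $\ell$, such that for $a>0$ with $a\geq4kh$,
	\begin{equation*}
		\|\hat F_a\xd\|\leq C_\ell\,b(a)\qquad\text{and}\qquad\|\hat F_ay\|\leq\left(1-\frac{kh}{a}\right)^{-k}\delta+C_\ell\,a\,b(a).
	\end{equation*}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:filter}}]
	Put $v=\hat S_{a_1}\cdots\hat S_{a_\ell}\xd$. The resolvent identity reads $\hat S_{a_i}-S_{a_i}=-a_i^{-1}\hat S_{a_i}(\hat A-A)S_{a_i}$. Telescoping,
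	\begin{equation*}
		v=S_{a_1}\cdots S_{a_\ell}\xd-\sum_{i=1}^\ell a_i^{-1}\hat S_{a_1}\cdots\hat S_{a_i}(\hat A-A)S_{a_i}\cdots S_{a_\ell}\xd.
	\end{equation*}
	The operators $S_{a_i}$ commute and $a_i\leq a$. By Lemma~\ref{lem:resolvent} (ii), the first term has norm at most $\|S_a^\ell\xd\|$, and $\|S_{a_i}\cdots S_{a_\ell}\xd\|\leq\|S_a\xd\|$. Hence $\|v\|\lesssim b(a)$.

	Since $a_k=a$, we have $\hat F_a\xd=\hat S_av$ and $\hat F_a\hat A\xd=a\hat A(a+\hat A)^{-1}v$. By Lemma~\ref{lem:resolvent} (i), their norms are at most $\frac43\|v\|$ and $a\|v\|$, and $\|\hat F_a\|\leq(1-kh/a)^{-k}$. It remains to write $y=\hat A\xd+(y-\hat A\xd)$.
\end{proof}

The next lemma bounds the error of any element of the Krylov subspace.

\begin{lemma}\label{lem:error}
	Let $0\leq m\leq n_*$ with $\nu_m<\infty$, and let $a>0$ with $a\geq4kh$. Every $x\in\K_m$ satisfies
	\begin{equation*}
		\|x-\xd\|\lesssim(1+a\nu_m)\left(b(a)+\frac{\delta+\|y-\hat Ax\|}{a}\right).
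	\end{equation*}
\end{lemma}

\begin{proof}[\rm\textbf{Proof of Lemma~\ref{lem:error}}]
	For each $i$, there is $z_i\in\K_m$ such that $e_i=y-(a_i+\hat A)z_i$ satisfies $\|e_i\|\leq\|r_m\|$. This follows from Lemma~\ref{lem:shift} if $m\geq1$, and we take $z_i=0$ if $m=0$. Put
	\begin{equation*}
		z=\sum_ic_iz_i\in\K_m\qquad\text{and}\qquad L=\sum_ic_i(a_i+\hat A)^{-1}.
	\end{equation*}
	By equation~(\ref{eq:partial}), $L\hat A=\hat AL=I-\hat F_a$. Since $z=Ly-\sum_ic_i(a_i+\hat A)^{-1}e_i$, we obtain
	\begin{align*}
		z-\xd&=-\hat F_a\xd+L(y-\hat A\xd)-\sum_ic_i(a_i+\hat A)^{-1}e_i,\\
		y-\hat Az&=\hat F_ay+\sum_ic_i\hat A(a_i+\hat A)^{-1}e_i.
	\end{align*}
	Lemmas~\ref{lem:resolvent} (i) and \ref{lem:filter} give
	\begin{equation*}
		\|z-\xd\|\lesssim b(a)+\frac{\delta+\|r_m\|}{a}\qquad\text{and}\qquad\|y-\hat Az\|\lesssim ab(a)+\delta+\|r_m\|.
	\end{equation*}
	Since $x-z\in\K_m$, the definition of $\nu_m$ yields
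	\begin{equation*}
		\|x-z\|\leq\nu_m\|\hat A(x-z)\|\leq\nu_m\left(\|y-\hat Ax\|+\|y-\hat Az\|\right).
	\end{equation*}
	We conclude by the triangle inequality and $\|r_m\|\leq\|y-\hat Ax\|$.
\end{proof}

We can now control the parameter selected by the stopping rule.

\begin{proposition}\label{prop:stop}
	Let Assumption~\ref{as:stop} hold. There are $c\in(0,1)$ and $C<\infty$, depending only on $\ell$ and $\tau$, with the following property. If $a>0$ satisfies
	\begin{equation}\label{eq:admissible}
		h\leq ca\qquad\text{and}\qquad a\,b(a)\leq c\delta,
	\end{equation}
	then $\hat m$ is finite, $\hat m\leq n_*$, $\nu_{\hat m}\leq C/a$, and
	\begin{equation*}
		\|x-\xd\|\leq C\,\frac{\delta+\|y-\hat Ax\|}{a}\qquad\text{for all }x\in\K_{\hat m}.
	\end{equation*}
\end{proposition}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:stop}}]
	Choose $c\leq1/(4k)$ so small that $(1-kc)^{-k}+C_\ell c\leq(1+\tau)/2$. By Lemma~\ref{lem:filter}, $\|\hat F_ay\|\leq(1+\tau)\delta/2$. If $1\leq m\leq n_*$ and $\|r_{m-1}\|>\tau\delta$, Lemma~\ref{lem:residual} gives $1-\Lambda/(a\nu_m)\leq(1+\tau)/(2\tau)$, that is,
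	\begin{equation}\label{eq:nu}
		a\nu_m\leq\frac{2\tau\Lambda}{\tau-1}.
	\end{equation}
	Since $m\leq\|\hat A\|^2\nu_m^2$, only finitely many such $m$ exist. This shows that $\hat m<\infty$ when $n_*=\infty$.

	If $n_*=0$, then $y=0$ and $\hat m=0$. If $1\leq n_*<\infty$ and $\|r_{n_*-1}\|>\tau\delta$, then $\nu_{n_*}<\infty$ by (\ref{eq:nu}). So $\hat A$ is injective, hence bijective, on the invariant subspace $\K_{n_*}$, and $r_{n_*}=0$. Thus $\hat m\leq n_*$ in all cases.

	Inequality~(\ref{eq:nu}) now applies to $m=\hat m$, and it is trivial if $\hat m=0$. The error bound follows from Lemma~\ref{lem:error} and $b(a)\leq\delta/a$.
\end{proof}

\section{Proofs of Main Results}

Under Assumption~\ref{as:source} we always take $\ell=\lceil\mu\rceil$. Then $\|S_a^\ell\xd\|\leq Ra^\mu$ by Lemma~\ref{lem:resolvent} (iv).

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:rate}}]
	Take $a=2\Lambda/\nu_m$. Lemmas~\ref{lem:residual} and \ref{lem:filter} give $\|r_{m-1}\|\leq2\delta+2C_\ell Ra^{\mu+1}$, which is the first claim. The same bound holds for $\|r_m\|$. Inserting it into Lemma~\ref{lem:error} with $x=x_m$ gives the second claim.
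\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:oracle}}]
	If $\xd=0$, then $\hat m=0$ and there is nothing to prove. Otherwise, $b(a)=\|S_a^\ell\xd\|$ is continuous and nondecreasing, is bounded by $\|\xd\|$, and tends to $\|\xd\|$ as $a\to\infty$. So there is $a_*>0$ with $a_*b(a_*)=c\delta$, where $c$ is from Proposition~\ref{prop:stop}.

	For $a\geq a_*$ we have $b(a)\geq c\delta/a_*$, and for $a\leq a_*$ we have $\delta/a\geq\delta/a_*$. Hence $c\delta/a_*\leq\Delta_\ell(\delta)$. Proposition~\ref{prop:stop} with $a=a_*$ now gives $\hat m<\infty$, $\nu_{\hat m}<\infty$, and inequality~(\ref{eq:subspace}). The bound for $x_{\hat m}$ follows from $\|r_{\hat m}\|\leq\tau\delta$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:rate}}]
	The solution of minimal norm is orthogonal to the null space of $A$, so $\Delta_1(\delta)\to0$ by Lemma~\ref{lem:resolvent} (iii). Under Assumption~\ref{as:source}, the choice $a=(\delta/R)^{1/(\mu+1)}$ gives $\Delta_\ell(\delta)\leq2R^{1/(\mu+1)}\delta^{\mu/(\mu+1)}$.
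\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:inexact}}]
	(i) Take $\ell=1$ and $a=K\delta$ with $K\geq M/c$. Then $h\leq ca$, and
	\begin{equation*}
		ab(a)\leq(K+M)\,\delta\,\|S_{K\delta}\xd\|\leq c\delta
	\end{equation*}
	for small $\delta$ by Lemma~\ref{lem:resolvent} (iii). Proposition~\ref{prop:stop} bounds the error by $C(1+\tau)/K$, and $K$ can be arbitrarily large.

	(ii) Take $a=(c\delta/(2R))^{1/(\mu+1)}$, so that $a\|S_a^\ell\xd\|\leq c\delta/2$. By Lemma~\ref{lem:resolvent} (ii) and (iv), $\|S_a\xd\|$ is at most $Ra^\mu$ if $\mu\leq1$, and at most $Ra\|A^{\mu-1}\|\leq Ra\,C_\mu\|A\|^{\mu-1}$ if $\mu>1$. Hence $h\|S_a\xd\|\leq c\delta/2$ for small $\delta$. Also $h\leq M\delta\leq ca$ for small $\delta$, because $\mu>0$. Thus condition~(\ref{eq:admissible}) holds, and Proposition~\ref{prop:stop} bounds the error by $C(1+\tau)\delta/a$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:count}}]
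	\textbf{Cases (ii) and (iii).} Proposition~\ref{prop:stop} with $a=(c\delta/R)^{1/(\mu+1)}$ gives $\nu_{\hat m}^2=O(\delta^{-2/(\mu+1)})$. Restriction to a subspace does not increase singular values, so $\nu_{\hat m}^2\geq\sum_{j\leq\hat m}\sigma_j^{-2}$. This sum is at least a constant times $\hat m^{2\kappa+1}$ in case (ii) and $q^{-2\hat m}$ in case (iii).

	\textbf{Case (i).} We may assume that $A\ne0$. Put $\gamma=\pi/(2(\pi-\phi))$ and fix $\theta\in(0,1)$ with $1+2\theta(1+\tau)\leq\tau(1-\theta)$. We first show that for every $a>0$ there is a polynomial $P$ with
	\begin{equation}\label{eq:faber}
		\deg P=O(1+a^{-\gamma}),\qquad P(-a)=1,\qquad|P(0)|\leq\theta,\qquad\|P(A)\|\leq\theta.
	\end{equation}
	We use Faber polynomials, as in \cite{beckermann}. Let $E$ be the intersection of the closed sector with the disc $|z|\leq\|A\|$. Let $\Phi$ map the exterior of $E$ conformally onto the exterior of the unit disc, fixing $\infty$, and let $f_d$ be the polynomial part of $\Phi^d$. Since $E$ is convex, $|f_d|\leq2$ on $E$; see \cite{kovari}. By the maximum principle, $|f_d-\Phi^d|\leq3$ outside $E$. By \cite{crouzeix}, $\|f_d(A)\|\leq(1+\sqrt2)\sup_{W(A)}|f_d|\leq5$.

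	The harmonic function $\log|\Phi|$ is nonnegative and at least $\log(|z|/\|A\|)$. On the domain $0<|z|<2\|A\|$, $|\arg(-z)|<\pi-\phi$, it therefore dominates $(\log2)\RE(-z/(2\|A\|))^\gamma$, which vanishes on the two rays and is at most $\log 2$ on the arc. Hence
	\begin{equation*}
		\log|\Phi(-a)|\geq(\log2)\min\{1,(a/(2\|A\|))^\gamma\}.
	\end{equation*}
	Taking the smallest $d$ with $|\Phi(-a)|^d\geq3+5/\theta$ and $P=f_d/f_d(-a)$ proves (\ref{eq:faber}).

	Now let $m_j$ be the first index with $\|r_m\|\leq\tau2^j\delta$. Then $m_0=\hat m$, and $m_{j_0}=0$ for some $j_0=O(\log(1/\delta))$. Fix $j\geq1$ and write $r=r_{m_j}$. Corollary~\ref{cor:rate} (ii) at the noise level $2^j\delta$ gives $\|x_{m_j}-\xd\|\leq C_1(2^j\delta)^{\mu/(\mu+1)}$, where $C_1$ does not depend on $j$ or $\delta$. Put $a=\theta(2^j\delta)^{1/(\mu+1)}/C_1$. Since $r=(y-A\xd)+A(\xd-x_{m_j})$, Lemma~\ref{lem:resolvent} (ii) gives $\|S_ar\|\leq\delta+\theta2^j\delta$.

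	With $P$ from (\ref{eq:faber}), the polynomial
	\begin{equation*}
		G(\lambda)=\frac{a(1-P(\lambda))}{(a+\lambda)(1-P(0))}
	\end{equation*}
	satisfies $G(0)=1$ and
	\begin{equation*}
		\|G(A)r\|\leq\frac{\|S_ar\|+\theta\|r\|}{1-\theta}\leq\frac{1+2\theta(1+\tau)}{1-\theta}\,2^{j-1}\delta\leq\tau2^{j-1}\delta.
	\end{equation*}
	Applying inequality~(\ref{eq:minimal}) to $GQ_{m_j}$, we obtain
	\begin{equation*}
		m_{j-1}-m_j=O\left(1+(2^j\delta)^{-\gamma/(\mu+1)}\right).
	\end{equation*}
	Summing over $1\leq j\leq j_0$ completes the proof.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:sharp}}]
	In this proof, implicit constants do not depend on $N$, and limits are taken as $N\to\infty$. Since $\alpha>1$, we can choose $\beta$ and $s$ such that
	\begin{equation*}
		2<\omega:=\frac{2\beta+1}{\alpha}<\alpha s<2\alpha.
	\end{equation*}
	Then $\beta-\alpha>-1/2$. Let $\xd$ be the multiple of $t^{\beta-\alpha}$ for which $A\xd=t^\beta$. It lies in the range of $A^\mu$ for $0<\mu<(\beta-\alpha+1/2)/\alpha$. We will use
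	\begin{equation}\label{eq:monomial}
		A^jt^\beta=\frac{\Gamma(\beta+1)}{\Gamma(\beta+\alpha j+1)}\,t^{\beta+\alpha j}.
	\end{equation}
	Fix an integer $p\geq\alpha$. Let $\psi$ be the $p$-th derivative of a smooth real function with compact support in $(1/2,1)$, normalized to have unit $L_2$ norm. Put
	\begin{equation*}
		\eta=N^{-s},\qquad f(t)=\eta^{-1/2}\psi\left(\frac{1-t}{\eta}\right),\qquad\delta=\frac{c_1N^{-\omega}}{2\tau},\qquad y=t^\beta+\delta f,
	\end{equation*}
	where $c_1=2^{-\beta-1/2}(2\beta+1)^{-1/2}e^{-\omega}$ and $N$ is large enough that $\eta\leq1/2$. Then $\|f\|=1$ and $f$ is supported in $[1-\eta,1-\eta/2]$. We take $\delta_N=\delta$ and $y_N=y$.

	\textbf{Step 1: more than $N$ iterations are needed.} The function $f$ vanishes on $(0,1/2)$, and so does every $A^jf$. By equation~(\ref{eq:monomial}), on this interval $r_N$ equals $t^\beta$ plus a combination of $t^{\beta+\alpha j}$, $1\leq j\leq N$. The classical M\"untz formula \citep[Chapter 11]{devore} states that the distance in $L_2(0,1)$ from $t^\beta$ to the span of the $t^{\lambda_j}$ is $(2\beta+1)^{-1/2}\prod_j|\beta-\lambda_j|/(\beta+\lambda_j+1)$. Rescaling to $(0,1/2)$,
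	\begin{equation*}
		\|r_N\|\geq\frac{2^{-\beta-1/2}}{\sqrt{2\beta+1}}\prod_{j=1}^N\left(1+\frac{\omega}{j}\right)^{-1}\geq c_1N^{-\omega}=2\tau\delta.
	\end{equation*}
	Therefore, $\|r_m\|\leq\tau\delta$ implies $m>N$.

	\textbf{Step 2: $f$ is close to $A\K_N$.} Define $w$ on $[0,1]$ by $f(t)=t^{\beta+\alpha}w(t^\alpha)$. The even periodic function $\tilde w(\vartheta)=w(\cos^2(\vartheta/2))$ is smooth, and within $[-\pi,\pi]$ it is supported where $|\vartheta|\lesssim\sqrt\eta$. On bounded sets of $v$, the functions
	\begin{equation*}
		\eta^{-1}\left(1-\cos^{2/\alpha}(v\sqrt\eta/2)\right)\qquad\text{and}\qquad\cos^{-2(\beta+\alpha)/\alpha}(v\sqrt\eta/2)
	\end{equation*}
	have derivatives of every order bounded uniformly in small $\eta$. Hence $\|\tilde w^{(j)}\|_\infty\lesssim\eta^{-(j+1)/2}$ for each fixed $j$. By Jackson's theorem \citep[Chapter 7]{devore}, there is a polynomial $q(u)=\sum_{i=1}^Nd_iu^{i-1}$ with
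	\begin{equation*}
		\sup_{[0,1]}|w-q|\lesssim\eta^{-1/2}(N\sqrt\eta)^{-j}.
	\end{equation*}
	Since $s<2$, this tends to zero once $j$ is fixed large enough. In particular, $\sup_{[0,1]}|q|\lesssim\eta^{-1/2}$.

	Bernstein's bound on the growth of a polynomial outside $[0,1]$ gives $|q(u)|\leq(1+5/N)^N\sup_{[0,1]}|q|$ for complex $|u|\leq N^{-2}$. By Cauchy's estimate, $|d_i|\lesssim\eta^{-1/2}N^{2(i-1)}$ uniformly in $i$. Put
	\begin{equation*}
		g(\lambda)=\sum_{i=1}^Nd_i\,\frac{\Gamma(\beta+\alpha i+1)}{\Gamma(\beta+1)}\,\lambda^i.
	\end{equation*}
	By equation~(\ref{eq:monomial}), $g(A)t^\beta=t^{\beta+\alpha}q(t^\alpha)$, so that $\|g(A)t^\beta-f\|\to0$.

	Since $f$ is supported in $[1-\eta,1]$, Young's inequality gives $\|A^if\|\leq\eta^{\alpha i}/\Gamma(\alpha i+1)$. We also have $\Gamma(\beta+\alpha i+1)/\Gamma(\alpha i+1)\lesssim2^i$ and $N^2\eta^\alpha=N^{2-\alpha s}\to0$. Hence
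	\begin{equation*}
		\|g(A)f\|\lesssim\eta^{-1/2}\sum_{i\geq1}N^{2(i-1)}(2\eta^\alpha)^i\lesssim\eta^{\alpha-1/2}\to0.
	\end{equation*}
	Thus $\|g(A)y-f\|\to0$. Moreover, $g(A)y\in A\K_N$ because $g(0)=0$.

	\textbf{Step 3: fitting $f$ is costly.} A change of variables gives
	\begin{equation*}
		(A^*f)(1-\eta v)=\eta^{\alpha-1/2}\Psi(v),\qquad\Psi(v)=\frac{1}{\Gamma(\alpha)}\int_0^v(v-u)^{\alpha-1}\psi(u)\,\mathrm{d}u.
	\end{equation*}
	The function $\Psi$ is locally bounded. Integrating by parts $p$ times shows that $\Psi(v)=O(v^{\alpha-1-p})=O(1/v)$ as $v\to\infty$. Hence $\Psi\in L_2(0,\infty)$ and $\|A^*f\|\lesssim\eta^\alpha$.

	Let $m$ be any index with $\|r_m\|\leq\tau\delta$. The residual $r_m$ is orthogonal to $A\K_m$, which contains $A\K_N$ by Step 1. By Step 2, for large $N$,
	\begin{equation*}
		|\langle r_m,f\rangle|=|\langle r_m,f-g(A)y\rangle|\leq\tau\delta\,\|f-g(A)y\|\leq\delta/2.
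	\end{equation*}
	On the other hand, $r_m=\delta f+A(\xd-x_m)$, so $\langle r_m,f\rangle=\delta+\langle\xd-x_m,A^*f\rangle$. Therefore,
	\begin{equation*}
		\|x_m-\xd\|\geq\frac{\delta}{2\|A^*f\|}\gtrsim N^{\alpha s-\omega}\to\infty,
	\end{equation*}
	uniformly over such $m$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:ab}}]
	Put $A=TT^*$, $\hat A=TB$, and $h=h_1\|T\|$. Then $\|y-\hat Au^\dagger\|\leq\delta$ and $h\leq\delta/\rho$. By Theorem~\ref{thm:inexact} (ii), the error $e=u_{\hat m}-u^\dagger$ satisfies $\|e\|=O(\delta^{\mu/(\mu+1)})$. Also $\|Ae\|\leq(\tau+1)\delta+h\|e\|=O(\delta)$. Since $\|T^*e\|^2=\langle Ae,e\rangle$,
	\begin{equation*}
		\|Bu_{\hat m}-\xd\|\leq\|Ae\|^{1/2}\|e\|^{1/2}+h_1\|u_{\hat m}\|=O\left(\delta^{\frac{2\mu+1}{2\mu+2}}\right).\qedhere
	\end{equation*}
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:iv}}]
	The differences $y-\hat A\beta=n^{-1}\sum_i\varepsilon_iZ_i$ and $\hat A-A$ are averages of centered i.i.d.\ terms. Apply Chebyshev's inequality to each, using the Hilbert--Schmidt norm for the second. With probability at least $1-\gamma$, Assumption~\ref{as:data} then holds with the stated $\delta$ and with $h=M\delta$, where $M^2=\E\|X\|^2\|Z\|^2/V$. The result follows from Theorem~\ref{thm:inexact} (ii).
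\end{proof}

\end{document}
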